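\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\He}{\mathcal H}

\title[$R$-polynomials for quasiparabolic sets]{Kazhdan--Lusztig
$R$-polynomials for quasiparabolic sets of infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains and Vazirani conjectured that every quasiparabolic set which is
bounded below has a bar operator, and hence Kazhdan--Lusztig
$R$-polynomials. We give a sufficient condition, valid in any Coxeter
group, in terms of the orbits of pairs of generators. We use it to prove
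the conjecture for several infinite families of simply laced groups:
the types $\widetilde A_n$ ($n\geq2$, $n\neq3$), all types $T_{p,q,r}$
(which include $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$ and
every $E_n$), and the groups whose Coxeter graph is complete.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan--Lusztig theory \cite{KL} starts from the bar involution of the
Hecke algebra of a Coxeter group $W$, whose matrix is given by the
$R$-polynomials. Deodhar \cite{Deo87} extended the theory to the cosets
of a standard parabolic subgroup. Rains and Vazirani \cite{RV} then
found a much larger class of $W$-sets, the \emph{quasiparabolic} ones,
that carry a Bruhat order and two Hecke modules. They could not
construct the $R$-polynomials, and proposed the following conjecture
\cite[Conjecture~8.4]{RV}, which we state in the form given in
\cite{Mar}.

\begin{con}\label{con}
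If a quasiparabolic $W$-set is bounded below, then both its Hecke
modules have a bar operator.
\end{con}

Marberg \cite{Mar} showed that the conjecture yields canonical bases and
$W$-graphs, and proved it for quasiparabolic twisted conjugacy classes
of twisted involutions. Further families, in finite groups, are treated
in \cite{Zha}. These results concern particular quasiparabolic sets. We
are not aware of an infinite irreducible Coxeter group of rank at least
$3$ for which the conjecture was known for all of them. The aim of this
paper is to provide such groups.

Call \emph{tripod} a tree with one vertex of degree $3$ and no other
vertex of degree greater than $2$. Tripods are the diagrams $T_{p,q,r}$.

\begin{thm}\label{main}
Let $W$ be a simply laced Coxeter group. Suppose that each connected
component of its Coxeter graph is a path, a tripod, a cycle of length
different from $4$, or a complete graph. Then Conjecture~\ref{con} holds
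for $W$.
\end{thm}

In particular, the theorem covers the affine symmetric groups
$\widetilde S_n$ for $n\geq3$, $n\neq4$. It does not settle
Conjecture~\ref{con} in general: among the simply laced affine types,
for instance, $\widetilde A_3$ and $\widetilde D_n$ are missing.

The method comes from Marietti's work on pircons \cite{Mpir}, which
builds on \cite{BCM}. There, two special partial matchings are shown to
compute the same $R$-polynomials when the sizes of their orbits divide
the size of the top orbit, because a dihedral Hecke algebra then acts on
all the orbits at once. Two descents of an element of a quasiparabolic
set need not satisfy this divisibility condition, and we do not try to
join them by a chain of matchings as in \cite{Mpir}. Instead, we attach
to each finite orbit of two generators an element of the stabilizer of
the minimum, which we call a rotation. We prove that a bar operator
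exists as soon as the rotations that do satisfy the divisibility
condition \emph{generate} the stabilizer (Theorem~\ref{criterion}). For
the groups of Theorem~\ref{main}, we show that they always do
(Theorem~\ref{generation}).

\section{Notation, definitions and preliminaries}

We refer to \cite{BB} for Coxeter groups. Throughout, $(W,S)$ is a
Coxeter system of finite rank with length function $\ell$. The order of
$st$ is $m(s,t)$, and $W_J=\langle J\rangle$ for $J\subseteq S$. The
group is \emph{simply laced} if $m(s,t)\leq 3$ for all $s,t\in S$. Two
generators are \emph{adjacent} if they do not commute.

The Hecke algebra $\He$ is the $\mathbb Z[q,q^{-1}]$-algebra with basis
$\{T_w\}_{w\in W}$, in which the $T_s$ satisfy the braid relations and
$T_s^2=(q-1)T_s+q$. Its bar involution is the ring automorphism with
$\overline q=q^{-1}$ and $\overline{T_s}=T_s^{-1}$.

\subsection{Quasiparabolic sets}

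\begin{defi}[\cite{RV}]
A \emph{quasiparabolic $W$-set} is a $W$-set $X$ with a height function
$\rho:X\to\mathbb Z$ such that, for all $y\in X$, all $s\in S$ and all
reflections $r$, we have $|\rho(sy)-\rho(y)|\leq1$ and
\begin{itemize}
\item[(QP1)] if $\rho(ry)=\rho(y)$, then $ry=y$;
\item[(QP2)] if $\rho(ry)>\rho(y)$ and $\rho(sry)<\rho(sy)$, then $ry=sy$.
\end{itemize}
\end{defi}

We write $y\to z$ if $z=ry$ for a reflection $r$ and $\rho(y)<\rho(z)$.
These arrows generate the \emph{Bruhat order} $\leq$ of $X$. A generator
$s$ is a \emph{descent} of $y$ if $sy<y$, and an \emph{ascent} if $sy>y$.
The set $X$ is \emph{bounded below} if $\rho$ is bounded below on each
orbit. It is \emph{even} if $sy\neq y$ for all $s$ and $y$. In that case
every reflection changes the height by an odd number.

The following facts are proved in \cite[Sections~2 and~5]{RV}; see also
\cite[Section~2.1]{Mar}.

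\begin{pro}\label{facts}
Let $X$ be a quasiparabolic $W$-set and $J\subseteq S$.
\begin{enumerate}
\item A $W_J$-orbit has at most one element without descents in $J$
(its \emph{bottom}) and at most one element without ascents in $J$ (its
\emph{top}). They have, respectively, the least and the greatest height
in the orbit.
\item If $z$ is the bottom of the $W_J$-orbit of $y$, then $y=wz$ for
some $w\in W_J$ with $\rho(y)=\rho(z)+\ell(w)$.
\item Let $z\leq y$ and $s\in S$. If $sy\leq y$, then $sz\leq y$. If
$z\leq sz$, then $z\leq sy$.
\item The Bruhat order is graded by $\rho$.
\end{enumerate}
\end{pro}

Set $X_{\leq y}=\{z\in X:z\leq y\}$. By (3),
\begin{equation}\label{lift}
X_{\leq y}=X_{\leq sy}\cup sX_{\leq sy}\qquad\text{whenever } sy<y.
\end{equation}

\subsection{Hecke modules and bar operators}

Let $x\in\{q,-1\}$. By \cite[Theorem~7.1]{RV}, the free
$\mathbb Z[q,q^{-1}]$-module $M^x(X)$ with basis $\{m_y\}_{y\in X}$ is an
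$\He$-module under
\[
T_sm_y=\begin{cases}
m_{sy},&\text{if }sy>y,\\
q\,m_{sy}+(q-1)\,m_y,&\text{if }sy<y,\\
x\,m_y,&\text{if }sy=y.
\end{cases}
\]
If $X$ is even, the two modules coincide and we write $M(X)$.

It is enough to treat Conjecture~\ref{con} one orbit at a time. So, from
now on, \emph{$X$ is transitive, with bottom $y_0$ of height $0$, and $H$
is the stabilizer of $y_0$}. The subgroups $H$ arising in this way are
the \emph{quasiparabolic subgroups} of $W$. An element $w\in W$ is
\emph{reduced for} $y$ if $wy_0=y$ and $\ell(w)=\rho(y)$. In this case
$T_wm_{y_0}=m_y$, and every left descent of $w$ is a descent of $y$.

A \emph{bar operator} is an additive map $m\mapsto\overline m$ of
$M^x(X)$ such that $\overline{m_{y_0}}=m_{y_0}$ and
$\overline{hm}=\overline h\,\overline m$ for all $h\in\He$. Since
$m_{y_0}$ generates the module, a bar operator is unique if it exists,
and it is an involution.

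We recall the \emph{even double cover} from \cite[Section~3]{RV}. Let
$\widetilde W=W\times\langle s_0\rangle$, where $s_0$ is a new Coxeter
generator. It acts on $\widetilde X=X\times\mathbb Z/2$ by
$w(y,i)=(wy,i+\ell(w))$ and $s_0(y,i)=(y,i+1)$. Give
$\widetilde y=(y,\rho(y))$ the height $\rho(y)$, and $s_0\widetilde y$
the height $\rho(y)+1$. Then $\widetilde X$ is an even quasiparabolic
$\widetilde W$-set with bottom $\widetilde y_0$. The stabilizer of
$\widetilde y_0$ is $\widetilde H=\{hs_0^{\ell(h)}:h\in H\}$. The next
reduction is due to Marberg \cite[Section~3.1]{Mar}.

\begin{lem}\label{even}
If $M(\widetilde X)$ has a bar operator, then so do $M^q(X)$ and
$M^{-1}(X)$.
\end{lem}

\begin{proof}
The map $m_y\mapsto m_{\widetilde y}$ identifies $M^x(X)$ with the
quotient of $M(\widetilde X)$ by $(T_{s_0}-x)M(\widetilde X)$. This
submodule is stable under the bar operator, because $T_{s_0}$ is central
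and $\overline{T_{s_0}-x}=-x^{-1}T_{s_0}^{-1}(T_{s_0}-x)$.
\end{proof}

\section{Orbits and rotations}\label{orbits}

In this section, $X$ is even. We describe the orbits of two generators
and obtain from them a generating set of $H$. For distinct $s,t\in S$,
let $[s,t]_k$ denote the alternating product $sts\cdots$ with $k$
factors.

\begin{lem}\label{cycle}
Let $\mathcal O$ be an orbit of $\langle s,t\rangle$ that has a top.
Then $\mathcal O$ is finite, say with $2k$ elements, and $st$ acts on it
as a product of two $k$-cycles. In particular, $k$ divides $m(s,t)$ if
the latter is finite. Both $[s,t]_k$ and $[t,s]_k$ carry the bottom to
the top, raising the height at each step.
\end{lem}

\begin{proof}
Join each $y\in\mathcal O$ to $sy$ and to $ty$. The resulting graph is a
cycle of even length (possibly $2$) or a two-sided infinite path, and
$\rho$ changes by $1$ along each edge. By Proposition~\ref{facts}(1),
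$\rho$ has only one local maximum and only one local minimum. On an
infinite path, since $\rho\geq0$, there would be a local minimum on each
side of the top. So the graph is a cycle, and all assertions follow.
\end{proof}

We call $k$ the \emph{rank} of $\mathcal O$.

\begin{defi}
Let $\mathcal O$ be a finite orbit of $\langle s,t\rangle$, with rank $k$
and bottom $y$. The \emph{rotations} of $\mathcal O$ are the elements
$w^{-1}(st)^{\pm k}w$ of $H$, where $w$ is reduced for $y$. Their
\emph{level} is $\rho(y)+k$. We let $H_n$ be the subgroup generated by
all rotations of level at most $n$.
\end{defi}

\begin{pro}\label{rotations}
If $w$ and $w'$ are reduced for $y$, then $wH_n=w'H_n$ for $n=\rho(y)$.
Moreover, $H=\bigcup_nH_n$.
\end{pro}

\begin{proof}
We prove the first assertion by induction on $n$, the case $n=0$ being
trivial. Let $s$ and $t$ be left descents of $w$ and $w'$, respectively.
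If $s=t$, apply the induction hypothesis to $sy$. Otherwise, $y$ is the
top of an orbit of $\langle s,t\rangle$. Let $k$ be its rank and let $v$
be reduced for its bottom. The induction hypothesis, applied to $sy$ and
$ty$, gives $w\in[s,t]_kvH_{n-1}$ and $w'\in[t,s]_kvH_{n-1}$. We conclude
because $v^{-1}[t,s]_k^{-1}[s,t]_kv$ is a rotation of level $n$.

Now let $h=s_j\cdots s_1\in H$ and $y_i=s_i\cdots s_1y_0$. Choose $w_i$
reduced for $y_i$, so that $w_0=w_j=e$. For each $i$, either
$s_iw_{i-1}$ is reduced for $y_i$, or $s_iw_i$ is reduced for $y_{i-1}$.
Hence $w_i^{-1}s_iw_{i-1}\in H_j$, and $h$ is the product of these
elements.
\end{proof}

Thus any two rotations of $\mathcal O$ are conjugate under
$H_{\rho(y)}$, up to inversion.

\section{Hecke algebra actions}

In this section, $W$ is arbitrary, and $X$ is even unless otherwise
stated. The next definition and the lemma after it adapt the notion of
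strict coherence, and its use, from \cite[Sections~4 and~5]{Mpir}.

\begin{defi}
Let $\mathcal O$ be a finite orbit of $\langle s,t\rangle$, with rank $k$
and bottom $y$. We say that $\mathcal O$ and its rotations are
\emph{coherent} if every orbit of $\langle s,t\rangle$ that meets
$X_{\leq y}$ is finite, of rank dividing $k$.
\end{defi}

With this notation, and for $w$ reduced for $y$, set
\[
\iota_{\mathcal O,w}=\bigl([T_s,T_t]_k-[T_t,T_s]_k\bigr)T_w\in\He .
\]

\begin{lem}\label{good}
We have $\iota_{\mathcal O,w}\,m_{y_0}=0$. If $\mathcal O$ is coherent,
then also $\overline{\iota_{\mathcal O,w}}\,m_{y_0}=0$.
\end{lem}

\begin{proof}
The first equality follows from Lemma~\ref{cycle}.

Let $\mathcal O'$ be an orbit of rank $d$ dividing $k$, and let $V$ be
the span of the $m_z$ with $z\in\mathcal O'$. If $d=1$, then $T_s=T_t$ on
$V$. If $d>1$, then by Lemma~\ref{cycle} the operators $T_s$ and $T_t$
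act on $V$ as in the regular module of the Hecke algebra of the dihedral
group of order $2d$. In both cases $[T_s,T_t]_d=[T_t,T_s]_d$ on $V$.
Cutting an alternating word into blocks of length $d$, we get
$[T_s,T_t]_k=[T_t,T_s]_k$ on $V$. Taking inverses, we get
\[
[T_s^{-1},T_t^{-1}]_k=[T_t^{-1},T_s^{-1}]_k\quad\text{on }V.
\]
By \eqref{lift} and induction on $\ell(w)$, the vector
$\overline{T_w}\,m_{y_0}$ lies in the span of the $m_z$ with $z\leq y$.
If $\mathcal O$ is coherent, it therefore lies in a sum of such spaces
$V$, and the second equality follows.
\end{proof}

\begin{thm}\label{criterion}
If $H$ is generated by coherent rotations, then $M(X)$ has a bar
operator.
\end{thm}

\begin{proof}
Let $I$ be the left ideal of $\He$ generated by the elements
$\iota_{\mathcal O,w}$ with $\mathcal O$ coherent, and let $N=\He/I$. By
Lemma~\ref{good}, there are well-defined maps $\pi,\varphi:N\to M(X)$
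with
\[
\pi(h+I)=h\,m_{y_0},\qquad \varphi(h+I)=\overline h\,m_{y_0}.
\]
The map $\pi$ is surjective. It suffices to show that $\varphi$ vanishes
on $L=\ker\pi$, for then $\pi(n)\mapsto\varphi(n)$ is a bar operator.

At $q=1$, the algebra $\He$ becomes $\mathbb ZW$, and
$\iota_{\mathcal O,w}$ becomes $[t,s]_kw\,(g-1)$ for a rotation $g$ of
$\mathcal O$. Since the coherent rotations generate $H$, we have
$N/(q-1)N\cong\mathbb Z[W/H]$. Hence $\pi$ induces an isomorphism
\[
N/(q-1)N\longrightarrow M(X)/(q-1)M(X).
\]
So every $n\in L$ has the form $(q-1)n'$ with $n'\in N$. As $M(X)$ is
free, $n'\in L$. Therefore $L=(q-1)L$. Since $\overline{q-1}$ is a unit
multiple of $q-1$, we obtain
\[
\varphi(L)\subseteq\bigcap_{j\geq0}(q-1)^jM(X)=0.\qedhere
\]
\end{proof}

An orbit with bottom $y_0$ is always coherent. This already gives a
case of Conjecture~\ref{con} in every Coxeter group, extending
Deodhar's.

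\begin{cor}\label{base}
Let $X$ be even or not. If $H$ is generated by elements of $S$ and by
powers of products of two elements of $S$, then $M^q(X)$ and $M^{-1}(X)$
have bar operators.
\end{cor}

\begin{proof}
The group $\widetilde H$ is generated by elements $ss_0$ and $(st)^j$
that fix $\widetilde y_0$. Each of them is a power of a rotation of an
orbit with bottom $\widetilde y_0$. Apply Theorem~\ref{criterion} and
Lemma~\ref{even}.
\end{proof}

\section{Rotations in simply laced groups}\label{laced}

In this section, $W$ is simply laced and $X$ is even. By
Lemma~\ref{cycle}, an orbit of two generators either has two elements, or
is a \emph{square} (if the generators commute), or is a \emph{hexagon}
(if they are adjacent). The heights along a square are $i,i+1,i+2,i+1$,
and those along a hexagon are $i,i+1,i+2,i+3,i+2,i+1$. The rotations of
squares and hexagons are trivial, so only the orbits with two elements
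matter.

Fix distinct $s,t\in S$ and let
\[
F=\{y\in X:sy=ty\}.
\]
A \emph{tie} (of the pair $s,t$) is an element $y\in F$ with $sy>y$. We
say that $u\in S\setminus\{s,t\}$ has \emph{type} $0$, $1$ or $2$
according to how many of $s,t$ are adjacent to it. The set $F$ is stable
under $s$, $t$ and all generators of type $0$. The orbit of a tie $y$ is
coherent if and only if $X_{\leq y}\subseteq F$.

\subsection{Three lemmas on the set $F$}

\begin{lem}\label{edge}
Let $z\to y$, with $z\notin F$ and $y\in F$. Then $tsz\to y$. In
particular, if $\rho(y)=\rho(z)+1$, then $s$ or $t$ is a descent of $z$.
\end{lem}

\begin{proof}
The elements $y$ and $z$ lie in different orbits of
$\langle s,t\rangle$. Two applications of (QP2) give $sz\to sy$ and
$tsz\to tsy=y$. If $z$ is the bottom of its square or hexagon, then
$\rho(tsz)=\rho(z)+2$, and so $\rho(y)>\rho(z)+2$.
\end{proof}

\begin{lem}\label{hexagon}
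Let $u$ have type $2$. If $z\in F$ and $uz\in F$, then the whole
$\langle s,u\rangle$-orbit of $z$ lies in $F$.
\end{lem}

\begin{proof}
We have $t(usz)=tutz=utuz=usuz=s(usz)$, so $usz\in F$. The orbit consists
of $z$, $uz$, $usz$ and their images under $s$.
\end{proof}

\begin{lem}\label{climb}
Let $y\in F$, and let $u$ be a descent of $y$ that is $s$, $t$, or a
generator of type $0$ or $2$. If $X_{\leq uy}\subseteq F$, then
$X_{\leq y}\subseteq F$.
\end{lem}

\begin{proof}
This is immediate from \eqref{lift} unless $u$ has type $2$, which we now
assume.

We claim that no $z\in X_{\leq y}\setminus F$ has a descent in $\{s,t\}$.
Suppose, by symmetry, that $sz<z$. Since $z\not\leq uy$, \eqref{lift}
gives $uz\leq uy$ and $uz<z$. So $z$ is the top of its
$\langle s,u\rangle$-orbit. If $sz=uz$, then $sz\in F$ and hence $z\in F$.
Otherwise the orbit is a hexagon, in which $usuz<suz<uz\leq uy$. Then
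$suz$ and $usuz$ lie in $F$, and $z\in F$ by Lemma~\ref{hexagon}. Both
cases are contradictory, which proves the claim.

Suppose now that $X_{\leq y}\not\subseteq F$. Following a chain of arrows
up to $y$, we find $z\to z'\leq y$ with $z\notin F$ and $z'\in F$. By
Lemma~\ref{edge}, also $tsz\leq y$. By the claim, $z$ and $tsz$ are both
the bottom of their $\langle s,t\rangle$-orbit. Thus $tsz=z$, that is,
$z\in F$, a contradiction.
\end{proof}

\subsection{The descents of a tie}

We call a tie $y$ \emph{redundant} if the rotations of its orbit lie in
$H_{\rho(y)}$. By Proposition~\ref{rotations}, it suffices to check this
for one rotation. A descent $u$ of a tie $y$ is \emph{inert} if $u$ has
type $2$ and $uy$ is again a tie.

Most redundancies come from the following observation.
\begin{itemize}
\item[($*$)] Let $y$ be a tie. Suppose that $y=vz$ with $v\neq e$ and
$\rho(y)=\rho(z)+\ell(v)$. Suppose also that $v^{-1}stv=s't'$ for some
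$s',t'\in S$, one of which is an ascent of $z$. Then $y$ is redundant.
\end{itemize}
Indeed, $s't'$ fixes $z$, so $z$ is a tie of the pair $s',t'$. If $w$ is
reduced for $z$, then $vw$ is reduced for $y$, and
$(vw)^{-1}st(vw)=w^{-1}s't'w$ is a rotation of level
$\rho(z)+1\leq\rho(y)$. The elements $v$ used below are the familiar
elementary conjugations between sets of simple reflections
\cite{Deo82,BH}.

\begin{pro}\label{descents}
Let $y$ be a tie and $u$ a descent of $y$.
\begin{enumerate}
\item Either $u$ is inert or $y$ is redundant.
\item If $s,t,u$ are pairwise adjacent, then $uy\in F$.
\end{enumerate}
\end{pro}

\begin{proof}
Since $uy<y<sy=ty$, the orbits of $y$ under $\langle s,u\rangle$ and
$\langle t,u\rangle$ both have more than two elements.

\smallskip
\emph{Type $0$.} The element $uy$ is the bottom of a square of
$\langle s,u\rangle$, so $s$ is an ascent of $uy$. Apply ($*$) with
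$v=u$.

\smallskip
\emph{Type $1$.} We may assume that $u$ is adjacent to $s$ and commutes
with $t$. Then $ty$ is the top of a square of $\langle t,u\rangle$, so
$u$ is a descent of $ty=sy$. Hence $sy$ is the top of a hexagon of
$\langle s,u\rangle$. Let $z$ be its bottom, so that $y=usz$.

If $s$ and $t$ commute, then $v=us$ satisfies $v^{-1}stv=ut$, and ($*$)
applies.

Let $s$ and $t$ be adjacent. The equality $sy=ty$ reads $usuz=utsz$, so
$suz=tsz$. This element has height $\rho(z)+2$. It is sent by $s$ to $uz$
and by $t$ to $sz$, which are distinct and of height $\rho(z)+1$. So it
is the top of a hexagon of $\langle s,t\rangle$. That hexagon descends
through $sz$ and $z$ to its bottom $tz$. Therefore $y=v(tz)$ with $v=ust$
and $\rho(y)=\rho(tz)+3$. Since $v^{-1}stv=us$, we can apply ($*$).

\smallskip
\emph{Type $2$.} Put $y'=uy$. The chain $y'<y<sy$ lies both in a hexagon
of $\langle s,u\rangle$ and in a hexagon of $\langle t,u\rangle$. In each
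of them, either $y'$ is the bottom or $sy$ is the top. Which one occurs
depends only on whether $u$ is an ascent or a descent of $sy$.

\smallskip
(a) Suppose that $u$ is an ascent of $sy$. Then $s$ and $t$ are ascents
of $y'$. By Lemma~\ref{edge}, $y'\in F$, so $u$ is inert.

\smallskip
In the remaining cases $u$ is a descent of $sy$. The bottoms of the two
hexagons are then $sy'$ and $ty'$, and the element $p=usy$ satisfies
\begin{equation}\label{p}
p=su(sy')=tu(ty'),\qquad \rho(p)=\rho(y')+1 .
\end{equation}

(b) Suppose that $y'\in F$. Then $z=sy'$ is a tie, and so is $uz$ by
\eqref{p}. We have $y=usz$ with $\rho(y)=\rho(z)+2$, and
\[
(us)^{-1}st(us)=usutus=(ustu)(ts).
\]
Thus a rotation attached to $y$ is the product of one attached to $uz$
and one attached to $z$. Their levels are at most $\rho(y)$, so $y$ is
redundant.

\smallskip
(c) Suppose that $y'\notin F$ and that $s$ and $t$ commute. Then $y'$ is
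the top of a square of $\langle s,t\rangle$, with bottom $z=sty'$. By
\eqref{p}, $sp=utz$ and $tp=usz$. These are distinct and have height
$\rho(z)+2=\rho(p)-1$. So $p$ is the top of a square of
$\langle s,t\rangle$, whose bottom $susz$ has height $\rho(z)+1$. Hence
\[
z<sz<usz>susz .
\]
It follows that $usz$ is the top of a hexagon of $\langle s,u\rangle$,
with bottom $uz$. Therefore $y=v(uz)$ with $v=ustu$ and
$\rho(y)=\rho(uz)+4$. Since $v^{-1}stv=st$, we can apply ($*$).

\smallskip
(d) Suppose that $y'\notin F$ and that $s$ and $t$ are adjacent. We show
that this cannot happen, which proves (2) and completes the proof of (1).

Let $\Omega$ be the orbit of $y$ under $\langle s,t,u\rangle$. It has a
top, namely $sy$, so it is finite by Proposition~\ref{facts}. It has more
than two elements. For each of the three pairs of generators, every orbit
in $\Omega$ contains either one or three elements of even height. So the
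number of its two-element orbits is congruent modulo $3$ to the number of
elements of $\Omega$ of even height. The total number of two-element
orbits, over the three pairs, is therefore divisible by $3$. It is not
zero, so it is at least $3$.

At most one of these orbits contains the top of $\Omega$. Otherwise
$s,t,u$ would all agree on the top, and $\Omega$ would have two elements.
The same holds for the bottom. Hence there are a labelling
$\{s',t',u'\}=\{s,t,u\}$ and a tie $z\in\Omega$ of the pair $s',t'$ such
that $z$ is not the bottom of $\Omega$ and $s'z$ is not its top.

Then $u'$ is a descent of $z$ and an ascent of $s'z$. By case (a) and
Lemma~\ref{hexagon}, the generators $s'$ and $t'$ agree on the
$\langle s',u'\rangle$-hexagon of $z$, which must then be all of $\Omega$.
If $\{s',t'\}=\{s,t\}$, this contradicts $y'\notin F$. Otherwise
$\langle s,t\rangle$ is transitive on $\Omega$, which contradicts
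$y\in F$.
\end{proof}

\subsection{Generation by coherent rotations}

\begin{pro}\label{inert}
Let $W$ be as in Theorem~\ref{main}, and let $y\neq y_0$ be a tie all of
whose descents are inert. Then $s$ and $t$ lie in the same component
$\Gamma$ of the Coxeter graph, and $X_{\leq y}\subseteq F$.

If $\Gamma$ is not complete, then $uc_1\cdots c_j$ is reduced for $y$,
where $u$ is the common neighbour of $s$ and $t$, and $u,c_1,\dots,c_j$
$(j\geq0)$ is a path in $\Gamma$ avoiding $s$ and $t$.
\end{pro}

\begin{proof}
Since $y$ has a descent, there is a generator of type $2$. So $s$ and $t$
lie in the same component.

Suppose that $\Gamma$ is complete, so that no generator has type $1$. We
show by induction on $\rho(z)$ that $X_{\leq z}\subseteq F$ for every
$z\in F$. Let $z\neq y_0$. If $sz<z$, set $u=s$. Otherwise $z$ is a tie,
and we let $u$ be any descent of $z$. In both cases $uz\in F$; for $u$ of
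type $2$, this is Proposition~\ref{descents}(2). Lemma~\ref{climb} now
applies.

Suppose that $\Gamma$ is a path, a tripod, or a cycle of length at least
$5$. Then there is exactly one generator $u$ of type $2$, and it is the
only descent of $y$. Delete $s$ and $t$ from $\Gamma$, and let $K$ be the
component of $u$ in what remains. If $u$ has degree $2$, then $K=\{u\}$.
If $u$ is the branch vertex of a tripod, then $K$ consists of $u$ and the
third arm. In both cases $K$ is a path $u,c_1,\dots,c_l$, where the $c_i$
have type $0$. Moreover, every generator outside $K\cup\{s,t\}$ commutes
with $W_K$.

Write $y=wz$, where $z$ is the bottom of the $W_K$-orbit of $y$,
$w\in W_K$, and $\rho(y)=\rho(z)+\ell(w)$. Then $w\neq e$, and $u$ is the
only left descent of $w$. Since $W_K$ is a symmetric group and $u$ is an
end of its diagram, $w=uc_1\cdots c_j$ for some $j\geq0$.

The element $uy=c_1\cdots c_jz$ is a tie, because $u$ is inert. A descent
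of type $0$ sends a tie to a tie, so $z$ is a tie as well. Thus a descent
of $z$ cannot lie in $K\cup\{s,t\}$. It would therefore commute with $w$
and be a descent of $y$ different from $u$. We conclude that $z$ has no
descents, that is, $z=y_0$. Applying Lemma~\ref{climb} to
$c_j,\dots,c_1,u$ in turn, we obtain $X_{\leq y}\subseteq F$.
\end{proof}

\begin{thm}\label{generation}
If $W$ is as in Theorem~\ref{main} and $X$ is even, then $H$ is generated
by coherent rotations.
\end{thm}

\begin{proof}
By Proposition~\ref{rotations}, it is enough to prove the same for each
$H_n$. The group $H_0$ is trivial. The group $H_{n+1}$ is generated by
$H_n$ and by the rotations attached to the non-redundant ties of height
$n$, for all pairs of generators. By Proposition~\ref{descents}, all
descents of such a tie $y$ are inert. So its orbit is coherent: trivially
if $y=y_0$, and by Proposition~\ref{inert} otherwise.
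\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be a transitive quasiparabolic $W$-set that is bounded below, not
necessarily even. The Coxeter graph of $\widetilde W$ is that of $W$ plus
an isolated vertex, so $\widetilde W$ also satisfies the hypothesis. By
Theorems~\ref{generation} and~\ref{criterion}, $M(\widetilde X)$ has a bar
operator. Lemma~\ref{even} completes the proof.
\end{proof}

\section{Applications}

In this section, $X$ need not be even.

\subsection{Kazhdan--Lusztig polynomials}

The recursion in the next result is the one used for pircons in
\cite{Mpir}. The point is that it holds for every descent at once.

\begin{thm}
Let $W$ be as in Theorem~\ref{main}, or let $H$ be as in
Corollary~\ref{base}. Let $x\in\{q,-1\}$. There is a unique family
$\{R^x_{z,y}\}_{z,y\in X}\subseteq\mathbb Z[q]$ such that $R^x_{y,y}=1$,
$R^x_{z,y}=0$ for $z\not\leq y$, and, for every descent $s$ of $y$,
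\[
R^x_{z,y}=\begin{cases}
R^x_{sz,sy},&\text{if }sz<z,\\
(q-1)R^x_{z,sy}+qR^x_{sz,sy},&\text{if }sz>z,\\
(q-1-x)R^x_{z,sy},&\text{if }sz=z.
\end{cases}
\]
This family is an $X$-kernel in the sense of \cite{Sta}. Hence there are
unique polynomials $P^x_{z,y}$, for $z\leq y$, such that $P^x_{y,y}=1$,
$\deg P^x_{z,y}<\frac12(\rho(y)-\rho(z))$ for $z<y$, and
\[
q^{\rho(y)-\rho(z)}P^x_{z,y}(q^{-1})
=\sum_{z\leq p\leq y}R^x_{z,p}(q)\,P^x_{p,y}(q).
\]
\end{thm}

\begin{proof}
Uniqueness follows by induction on $\rho(y)$. For existence, define
$R^x_{z,y}$ by
\[
\overline{m_y}=q^{-\rho(y)}\sum_{z\in X}
(-1)^{\rho(y)-\rho(z)}R^x_{z,y}\,m_z .
\]
If $sy<y$, then $\overline{m_y}=q^{-1}(T_s-q+1)\,\overline{m_{sy}}$.
Comparing coefficients gives the recursion. By induction and
\eqref{lift}, $R^x_{y,y}=1$, the coefficient $R^x_{z,y}$ vanishes unless
$z\leq y$, and it is a polynomial of degree at most $\rho(y)-\rho(z)$.
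Since the bar operator is an involution,
\[
\sum_{z\leq p\leq y}R^x_{z,p}(q)\,q^{\rho(y)-\rho(p)}R^x_{p,y}(q^{-1})
=\delta_{z,y}.
\]
The remaining assertions now follow from
\cite[Theorem~6.5 and Corollary~6.7]{Sta}.
\end{proof}

Likewise, the canonical bases and the two $W$-graphs that are constructed
in \cite[Section~3]{Mar}, assuming a bar operator, exist for all these
quasiparabolic sets.

\subsection{Quasiparabolic subgroups}

The proof also restricts the quasiparabolic subgroups themselves.

\begin{cor}
Let $W$ be a symmetric group, or an affine symmetric group
$\widetilde S_n$ with $n\geq5$. Every quasiparabolic subgroup of $W$ is
generated by elements of the forms $s$, $st$ and $ustu$, where
$s,t,u\in S$ and, in the last case, $u$ is adjacent to both $s$ and $t$.
In type $T_{p,q,r}$, the same holds with $ustu$ replaced by $w^{-1}stw$,
where $w=uc_1\cdots c_j$ is as in Proposition~\ref{inert}.
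\end{cor}

\begin{proof}
The group $\widetilde H$ is generated by the rotations attached to
non-redundant ties. By Propositions~\ref{descents} and~\ref{inert}, we
may take them to be products of two generators or elements $w^{-1}stw$ as
above. The latter do not involve $s_0$, which is isolated, and $j=0$ when
$u$ has degree $2$. Now project $\widetilde H$ onto $H$.
\end{proof}

\begin{rem}
Proposition~\ref{descents} holds for every simply laced group. So the
conclusion of Theorem~\ref{main} also holds for any simply laced $W$,
provided that no conjugate of $H$ contains both $st$ and $ustu$ for
distinct $s,t\in S$ with a common neighbour $u$. Indeed, in that case no
tie of $\widetilde X$ has an inert descent.
\end{rem}

\begin{rem}
Theorem~\ref{generation} fails for general Coxeter groups. Let
$X=\{0,a_1,b_1,a_2,b_2,a_3,b_3,4\}$, where $a_i$ and $b_i$ have height
$i$, and $0$ and $4$ have heights $0$ and $4$. Set
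\begin{align*}
s&=(0\;b_1)(a_1\;a_2)(b_2\;a_3)(b_3\;4),\\
t&=(0\;a_1)(b_1\;b_2)(a_2\;b_3)(a_3\;4),\\
u&=(0\;a_1)(b_1\;a_2)(b_2\;a_3)(b_3\;4).
\end{align*}
Then $(st)^4=(tu)^3=(su)^2=1$, so the group of type $B_3$ acts
transitively on $X$, with $|H|=6$. Each generator is a descent of exactly
one element of each positive height, and (QP2) follows. Axiom (QP1) holds
by parity. The only nontrivial coherent rotations are $tu$ and $ut$,
which generate a subgroup of order $3$.
\end{rem}

A proof of Conjecture~\ref{con} in full must therefore deal with
rotations that are not products of coherent ones. Within the simply laced
case, the first groups not reached by our argument are the following.

\begin{probl}
Prove Conjecture~\ref{con} in types $\widetilde A_3$ and
$\widetilde D_n$.
\end{probl}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter
Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

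\bibitem{BCM} F.~Brenti, F.~Caselli, M.~Marietti, \emph{Diamonds and
Hecke algebra representations}, Int. Math. Res. Not. (2006).

\bibitem{BH} B.~Brink, R.~B.~Howlett, \emph{Normalizers of parabolic
subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.

\bibitem{Deo82} V.~V.~Deodhar, \emph{On the root system of a Coxeter
group}, Comm. Algebra 10 (1982), 611--630.

\bibitem{Deo87} V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat
orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials},
J. Algebra 111 (1987), 483--506.

\bibitem{KL} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter
groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem{Mar} E.~Marberg, \emph{Bar operators for quasiparabolic
conjugacy classes in a Coxeter group}, J. Algebra 453 (2016);
arXiv:1408.0589.

\bibitem{Mpir} M.~Marietti, \emph{Kazhdan--Lusztig $R$-polynomials for
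pircons}, J. Algebra (2019), doi:10.1016/j.jalgebra.2019.05.038.

\bibitem{RV} E.~M.~Rains, M.~J.~Vazirani, \emph{Deformations of
permutation representations of Coxeter groups}, J. Algebraic Combin. 37
(2013); arXiv:1008.1037.

\bibitem{Sta} R.~P.~Stanley, \emph{Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. 5 (1992), 805--851.

\bibitem{Zha} Y.~Zhang, \emph{Quasiparabolic Gelfand models for finite
irreducible Coxeter groups and their canonical Hecke structures},
arXiv:2609.15235.

\end{thebibliography}

\end{document}
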